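# The equivariant McDuff theorem for Polish groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Szabó's absorption theorem for strongly self-absorbing C\*-dynamical systems from locally compact groups to all Polish groups. A cocycle action on a separable C\*-algebra absorbs a semi-strongly self-absorbing action if and only if it admits a σ-uniform central embedding of that action. For a class of groups containing all locally Roelcke precompact groups and the homeomorphism groups of closed smooth manifolds, σ-uniformity is automatic, so the original criterion holds unchanged. For unital algebras and model actions with relatively compact orbits, we determine exactly the Polish groups for which the original criterion is valid. We also show that the criterion forces strong self-absorption of the infinite tensor power, up to UHF stabilization.

## 0. Introduction

McDuff [McD] characterized absorption of the hyperfinite II₁-factor by central sequences. The C\*-algebraic counterpart is due to Rørdam [Rø, 7.2.2], Toms–Winter [TW] and Kirchberg [K]. It is expressed through the algebra $F_\infty(A)=(A_\infty\cap A')/\operatorname{Ann}(A,A_\infty)$. Szabó proved the following dynamical version.

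**Theorem** ([Sz1, 3.7, 4.7]). *Let $G$ be second-countable and locally compact. Let $(\alpha,u):G\curvearrowright A$ be a cocycle action on a separable C\*-algebra, and let $\gamma:G\curvearrowright D$ be semi-strongly self-absorbing. Then $(\alpha,u)$ is (strongly) cocycle conjugate to $(\alpha\otimes\gamma,u\otimes1)$ if and only if*

$$\text{there is a unital equivariant }*\text{-homomorphism } D\to F_\infty(A).\tag{M}$$

Later work strengthens the conclusion under additional assumptions on $\gamma$ [Sz3, Sz4], reformulates (M) [BS, FG], and treats von Neumann algebras [SW]. To our knowledge, all existing versions assume that $G$ is locally compact. The cocycle is constructed along an exhaustion of $G$ by compact sets, and no other Polish group has one.

We remove this assumption. For a general Polish group, we require the unitaries in the definition of (semi-)strong self-absorption to satisfy their asymptotic conditions locally uniformly on $G$; see 1.5. For the groups in Theorem B, this is equivalent to the wording in [Sz1]. Trivial actions on strongly self-absorbing algebras qualify for every $G$.

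**Theorem A** (see 3.2). *Let $G$ be any Polish group, and let $(\alpha,u)$ and $\gamma$ be as above. Then $(\alpha,u)$ is (strongly) cocycle conjugate to $(\alpha\otimes\gamma,u\otimes1)$ if and only if (M) is witnessed by a σ-uniform sequence of maps $D\to A$.*

Here σ-uniformity means that the equivariance defects converge uniformly on countably many subsets of $A\times G$ whose union is dense in every fibre $A\times\{g\}$.

**Theorem B** (see 4.3). *If $G$ has bounded fragmentation, then σ-uniformity is automatic. Thus Szabó's theorem holds unchanged for $G$, including the non-unital and twisted cases.*

Bounded fragmentation is defined in 4.1. Besides locally compact groups, examples include $S_\infty$, the unitary group of $\ell^2$ with the strong topology, the isometry group of the Urysohn space, and $\operatorname{Homeo}(M)$ for closed smooth manifolds $M$.

The additional condition in Theorem A cannot be omitted in general. Say that $G$ has the *Dini property* if every pointwise null sequence of continuous length functions converges uniformly on some identity neighbourhood.

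**Theorem C** (see 5.2). *Let $G$ be Polish and let $\gamma$ be semi-strongly self-absorbing on $D\neq\mathbb C$. If $G$ lacks the Dini property, then (M) does not imply absorption, even for genuine actions on unital algebras. If $\gamma$ has relatively compact orbits, then (M) characterizes absorption for such actions exactly when $G$ has the Dini property.*

For example, among abelian Polish groups the criterion (M) is valid precisely for the locally compact ones. Our last result concerns the hypothesis on $\gamma$.

**Theorem D** (see 5.3). *Let $\gamma$ be any action of a second-countable, locally compact group on a separable unital C\*-algebra. Suppose that (M) implies absorption of $\gamma$ for all actions on separable unital C\*-algebras. Then $\gamma^{\otimes\infty}\otimes\mathrm{id}_{\mathcal U}$ is strongly self-absorbing for every UHF algebra $\mathcal U$ of infinite type.*

Section 1 fixes terminology. Section 2 gives an intertwining argument that needs no compact exhaustion. Theorems A and B are proved in Sections 3 and 4, and Theorems C and D in Section 5. Section 6 contains examples and the questions left open.

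## 1. Preliminaries

Throughout, $G$ is a Polish group, actions are point-norm continuous, and tensor products are minimal. The unitization of $B$ is $\tilde B$. Approximate units consist of positive contractions.

**Definition 1.1** (cf. [Sz1, Section 1]). A *cocycle action* $(\alpha,u):G\curvearrowright A$ consists of a point-norm continuous map $\alpha:G\to\operatorname{Aut}(A)$ and a strictly continuous map $u:G\times G\to U(M(A))$ such that $\alpha_1=\mathrm{id}$, $u(1,g)=u(g,1)=1$, and
$$\alpha_g\alpha_h=\operatorname{Ad}(u(g,h))\alpha_{gh},\qquad \alpha_g(u(h,k))u(g,hk)=u(g,h)u(gh,k).$$
An isomorphism $\psi:A\to B$ *induces a cocycle conjugacy* with $(\beta,w):G\curvearrowright B$ if there is a strictly continuous map $c:G\to U(M(B))$ with
$$\psi\alpha_g=\operatorname{Ad}(c_g)\beta_g\psi,\qquad \psi(u(g,h))=c_g\beta_g(c_h)w(g,h)c_{gh}^*.\tag{1.1}$$
The cocycle conjugacy is *strong* if $x_n\beta_g(x_n^*)\to c_g$ strictly, uniformly on compact sets, for some unitaries $x_n\in M(B)$.

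**Notation 1.2.** We use the Fell bundle of $(\alpha,u)$. This is the space $\mathcal A=A\times G$. We write its elements as $a\lambda_g$ and call $g$ the *degree*. The fibres are $\mathcal A_g=A\lambda_g$, and $\mathcal A_1=A$. The norm and multiplication are
$$\|a\lambda_g\|=\|a\|,\qquad (a\lambda_g)(b\lambda_h)=a\alpha_g(b)u(g,h)\lambda_{gh}.$$
Multiplication is associative and jointly continuous. Multipliers of $A$ act on both sides, with $\lambda_gx=\alpha_g(x)\lambda_g$. A cocycle conjugacy gives an isometric isomorphism of bundles, $a\lambda_g\mapsto\psi(a)c_g\lambda_g$.

A subset of $\mathcal A$ is *fibrewise dense* if it meets every $\mathcal A_g$ in a dense set.

**Definition 1.3.** A *length function* is a continuous map $\ell:G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. The group $G$ has the *Dini property* if every pointwise null sequence of length functions converges uniformly on some identity neighbourhood.

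Such a sequence then converges uniformly on every translate of that neighbourhood.

**Remark 1.4.** In any Polish group, a pointwise null sequence of length functions satisfies $\sup_n\ell_n(g)\to0$ as $g\to1$. Indeed, given $\varepsilon>0$, Baire's theorem gives $n_0$ and a non-empty open set $Q$ on which $\ell_n\le\varepsilon$ for all $n\ge n_0$. These functions are at most $2\varepsilon$ on $QQ^{-1}$, and the finitely many others are continuous.

**Definition 1.5** (cf. [Sz1, 3.1, 4.1]). An action $\gamma$ on a separable unital C\*-algebra $D$ is *strongly self-absorbing* if there are an equivariant isomorphism $\kappa:D\to D\otimes D$ and unitaries $y_n\in D\otimes D$ such that $y_n(d\otimes1)y_n^*\to\kappa(d)$ for all $d$, and
$$\|(\gamma\otimes\gamma)_g(y_n)-y_n\|\to0\quad\text{locally uniformly in } g.$$
It is *semi-strongly self-absorbing* if $\gamma=\operatorname{Ad}(c)\circ\gamma^0$, where $\gamma^0$ is strongly self-absorbing and $c$ is a $\gamma^0$-cocycle such that, for some unitaries $x_n\in D$,
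$$\|x_n^*c_g\gamma^0_g(x_n)-1\|\to0\quad\text{locally uniformly in } g.$$

Both displayed expressions are length functions of $g$. So for groups with the Dini property, it is equivalent to require uniform convergence on compact sets, as in [Sz1].

The algebra $D$ is either $\mathbb C$ or strongly self-absorbing. Hence it is simple and nuclear, and its unital endomorphisms are approximately inner [TW]. It is also $K_1$-injective [W].

**Lemma 1.6** (cf. [TW, 1.5, 1.13], [Sz1, 3.4–3.6]). *Let $\gamma:G\curvearrowright D$ be semi-strongly self-absorbing. There are open sets $O=O_1\subset O_2\subset\cdots$ covering $G$, with $1\in O=O^{-1}$, unitaries $v_n\in U_0(D\otimes D)$, and unital endomorphisms $\rho_n$ of $D$ such that:*

(a) *$v_n^*(1\otimes d)v_n\to d\otimes1$ and $[\rho_n(d),d']\to0$ for all $d,d'\in D$;*

(b) *$\|(\gamma\otimes\gamma)_g(v_n)-v_n\|\to0$ and $\|\gamma_g\rho_n-\rho_n\gamma_g\|_{\rm cb}\to0$, uniformly on each $O_m$;*

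(c) *$\{\gamma_g(d):g\in O_m,\ d\in K\}$ is relatively compact for every $m$ and every compact $K\subset D$.*

*Proof.* Choose $O$ so that the convergences in 1.5 are uniform on $O$. Let the $O_m$ be increasing finite unions of translates of $O$ that cover $G$.

Suppose first that $\gamma$ is strongly self-absorbing. The maps $\rho_n(d)=\kappa^{-1}(y_n(1\otimes d)y_n^*)$ satisfy their parts of (a) and (b). Write $\approx$ for approximate unitary equivalence by unitaries that are asymptotically invariant uniformly on each $O_m$. Put $\psi(d)=\kappa^{-1}(1\otimes d)$. Then $1\otimes\mathrm{id}=\kappa\psi\approx\psi\otimes1$, and applying the flip gives $\mathrm{id}\otimes1\approx1\otimes\psi$. Therefore
$$\psi\otimes1=(\kappa^{-1}\otimes\mathrm{id})(1\otimes\mathrm{id}\otimes1)\approx(\kappa^{-1}\otimes\mathrm{id})(1\otimes1\otimes\psi)=1\otimes\psi.$$
So $1\otimes\mathrm{id}\approx\mathrm{id}\otimes1$, which gives unitaries $v_n$ satisfying (a) and (b).

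In general, $\gamma_g$ is the cb-norm limit of $\operatorname{Ad}(x_n)\gamma_g^0\operatorname{Ad}(x_n^*)$, uniformly on each $O_m$. A diagonal argument therefore gives (a) and (b) for $\gamma$.

Now replace $v_n$ by $v_n\,(\rho_{j_n}\otimes\rho_{j_n})(v_n)^*$, with $j_n$ growing sufficiently fast. This preserves (a) and (b). The new unitaries have trivial $K_1$-class, so they lie in $U_0(D\otimes D)$.

For (c), fix a state $\omega$ on $D$ and put $T_n(x)=(\mathrm{id}\otimes\omega)(v_n^*(1\otimes x)v_n)$. Approximating $v_n$ by finite sums of elementary tensors shows that $T_n$ is a compact operator on $D$. By (a) and (b), $T_n(\gamma_g(d))-\gamma_g(d)\to0$ uniformly on $O_m$. Thus $\{\gamma_g(d):g\in O_m\}$ is totally bounded for each $d$, which implies (c). ∎

## 2. A one-sided intertwining argument

In this section, $(\beta,w):G\curvearrowright B$ is a cocycle action on a separable C\*-algebra. We assume that it restricts to a cocycle action $(\alpha,u)$ on a non-degenerate subalgebra $A\subset B$. The bundle $\mathcal A$ is then contained in the bundle of $B$.

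**Notation 2.1.** Let $\gamma:G\curvearrowright D$ be an action and let $\varphi_n:D\to\tilde B$ be linear contractions. For $\xi\in\mathcal A_g$, $d\in D$ and $K\subset D$, put
$$\Delta_n(\xi,d)=\|\xi\varphi_n(d)-\varphi_n(\gamma_g(d))\xi\|,\qquad\Delta_n(\xi,K)=\sup_{d\in K}\Delta_n(\xi,d).$$
This is a seminorm in $\xi\in\mathcal A_g$ and in $d$, and it is bounded by $2\|\xi\|\|d\|$. For $\eta\in\mathcal A_h$ we have
$$\Delta_n(\xi\eta,d)\le\Delta_n(\xi,\gamma_h(d))\,\|\eta\|+\|\xi\|\,\Delta_n(\eta,d).\tag{2.1}$$

The use of Baire category in the next lemma goes back to [GHT, 1.8] and [Sz1, 2.2].

**Lemma 2.2.** *Suppose that $\Delta_n(\xi,d)\to0$ for all $\xi\in\mathcal A$ and $d\in D$. Given $a\in A$, $g_0\in G$, a compact set $K\subset D$ and $\varepsilon>0$, there is a neighbourhood $U$ of $g_0$ such that*
$$\limsup_n\ \sup_{g\in U}\Delta_n(a\lambda_g,K)\le\varepsilon.$$

*Proof.* It suffices to obtain the bound $5\varepsilon$ when $K=\{d\}$ and $a,d$ are contractions. Choose a contraction $e\in A$ with $\|a\alpha_{g_0}(e)-a\|<\varepsilon$. There are open sets $P\ni g_0$ and $W\ni1$ with $P^{-1}g_0\subset W$ and
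$$\|(a\lambda_s)(e\lambda_h)-a\lambda_{sh}\|<\varepsilon,\qquad\|\gamma_h(d)-d\|<\varepsilon\qquad(s\in P,\ h\in W).$$
The functions $s\mapsto\Delta_n(a\lambda_s,d)$ are continuous and converge pointwise to zero. By Baire's theorem, there are $n_0$ and a non-empty open set $Q\subset P$ on which they are at most $\varepsilon$ for all $n\geq n_0$.

Pick $s_0\in Q$, and put $h=s_0^{-1}g_0$ and $U=Qh$. For $s\in Q$ and $n\ge n_0$, (2.1) gives
$$\Delta_n(a\lambda_{sh},d)\le2\varepsilon+\Delta_n(a\lambda_s,\gamma_h(d))+\Delta_n(e\lambda_h,d)\le5\varepsilon+\Delta_n(e\lambda_h,d).$$
The last term does not depend on $s$ and tends to zero. ∎

**Lemma 2.3** (cf. [Rø, 2.3.5], [Sz1, 2.1]). *Let $S_1\subset S_2\subset\cdots\subset\mathcal A$ have fibrewise dense union. Suppose that there are unitaries $z_n\in\tilde B$ with*
$$\sup_{\xi\in S_m}\|[z_n,\xi]\|\to0\quad(m\in\mathbb N),\qquad\operatorname{dist}(z_n^*bz_n,A)\to0\quad(b\in B).$$
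*Then the inclusion $A\subset B$ is approximately unitarily equivalent to an isomorphism inducing a strong cocycle conjugacy.*

*Proof.* By density, $[z_n,a]\to0$ for all $a\in A$. Let $(b_i)$ be dense in $B$, and put $x_0=1$. Inductively choose a term $y_j$ of $(z_n)$ and elements $a_{j,i}\in A$ for $i\le j$ such that, with $x_j=x_{j-1}y_j$,
$$\|x_j^*b_ix_j-a_{j,i}\|\le2^{-j},\qquad\|[y_j,\xi]\|\le2^{-j}\quad\text{for }\xi\in S_j\cup\{a_{l,i}:i\le l<j\}.$$
Then $x_j\xi x_j^*$ converges for all $\xi\in\bigcup_m S_m$. By fibrewise density, it converges for every $\xi\in\mathcal A$. In particular, $\psi(a)=\lim_j x_jax_j^*$ defines an isometric $*$-homomorphism $A\to B$. It is onto because $\|\psi(a_{j,i})-b_i\|\le2^{1-j}$.

Let $C\subset G$ be compact and $a\in A$. We claim that $x_j(a\lambda_g)x_j^*$ converges uniformly for $g\in C$. Take any sequences $i_n,j_n\to\infty$, and apply 2.2 with $D=\mathbb C$ and $\varphi_n(1)=x_{i_n}^*x_{j_n}$. In this case
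$$\Delta_n(\xi,1)=\|x_{j_n}\xi x_{j_n}^*-x_{i_n}\xi x_{i_n}^*\|,$$
so the hypothesis of 2.2 holds. Covering $C$ by finitely many of the resulting neighbourhoods proves the uniform Cauchy condition. The convergence remains uniform when $a$ ranges over a compact set.

Put $c_g^{(j)}=x_j\beta_g(x_j^*)$. We have
$$x_j(a\lambda_g)x_j^*=(x_jax_j^*)\,c_g^{(j)}\lambda_g,\qquad x_j(\alpha_g(a)\lambda_g)x_j^*=c_g^{(j)}\beta_g(x_jax_j^*)\lambda_g.$$
Since $\psi$ is onto, both $bc_g^{(j)}$ and $c_g^{(j)}\beta_g(b)$ converge uniformly for $g\in C$ and for $b$ in compact subsets of $B$. The set $\{\beta_g^{-1}(b):g\in C\}$ is compact, so $c_g^{(j)}b$ also converges uniformly on $C$.

Hence $c_g^{(j)}$ converges strictly to a unitary $c_g$, uniformly on compact sets. As $G$ is metrizable, $c$ is strictly continuous. Finally,
$$\operatorname{Ad}(x_j)\beta_g=\operatorname{Ad}(c_g^{(j)})\beta_g\operatorname{Ad}(x_j),\qquad x_ju(g,h)x_j^*=c_g^{(j)}\beta_g(c_h^{(j)})w(g,h)c_{gh}^{(j)*}.$$
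Testing against elements $\psi(a)$ shows that $x_ju(g,h)x_j^*\to\psi(u(g,h))$ strictly. Taking limits gives (1.1). ∎

## 3. The absorption theorem

In this section and the next, $(\alpha,u):G\curvearrowright A$ is a cocycle action on a separable C\*-algebra, and $\gamma:G\curvearrowright D$ is semi-strongly self-absorbing. We keep the notation of 1.6 and 2.1.

**Definition 3.1.** A *central embedding* of $\gamma$ is a sequence of completely positive contractions $\varphi_n:D\to A$ such that
$$\varphi_n(1)a\to a,\qquad(\varphi_n(d)\varphi_n(d')-\varphi_n(dd'))a\to0,\qquad\Delta_n(\xi,d)\to0$$
for all $a\in A$, $d,d'\in D$ and $\xi\in\mathcal A$.

A set $S\subset\mathcal A$ is *uniform* if $\sup_{\xi\in S}\Delta_n(\xi,d)\to0$ for every $d$. The embedding is *σ-uniform* if some countable union of uniform sets is fibrewise dense.

In degree $1$, the condition $\Delta_n\to0$ expresses asymptotic centrality. Given this, the other degrees express equivariance in $F_\infty(A)$. Since $D$ is separable and nuclear, every $*$-homomorphism from $D$ to a quotient has a completely positive contractive lift [CE]. So (M) holds exactly when a central embedding exists.

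**Theorem 3.2.** *For every Polish group $G$, the following are equivalent:*

(i) *$(\alpha,u)$ is strongly cocycle conjugate to $(\alpha\otimes\gamma,u\otimes1)$.*

(ii) *$(\alpha,u)$ is cocycle conjugate to $(\alpha\otimes\gamma,u\otimes1)$.*

(iii) *There is a σ-uniform central embedding of $\gamma$.*

(iv) *The map $\mathrm{id}_A\otimes1:A\to A\otimes D$ is approximately unitarily equivalent to an isomorphism inducing a strong cocycle conjugacy.*

*Proof.* The implications (iv)⇒(i)⇒(ii) are immediate. Put $B=A\otimes D$, identify $A$ with $A\otimes1$, and fix an approximate unit $(e_n)$ of $A$.

(ii)⇒(iii). Condition (iii) depends only on the bundle, so we may verify it for $B$. Put $\varphi_n(d)=e_n\otimes\rho_n(d)$. The first two conditions in 3.1 are clear. For each $b\in B$,
$$b\varphi_n(d)-(1\otimes\rho_n(d))b\to0,\qquad\varphi_n(d)b-b(1\otimes\rho_n(d))\to0,$$
uniformly for $d$ in compact sets.

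Fix $b,b'\in B$. By 1.6(b) and (c), the following holds uniformly for $g\in O_m$:
$$
\begin{aligned}
b\lambda_gb'\varphi_n(d)&=b(1\otimes\gamma_g\rho_n(d))\lambda_gb'+o(1)\\
&=b(1\otimes\rho_n\gamma_g(d))\lambda_gb'+o(1)\\
&=\varphi_n(\gamma_g(d))\,b\lambda_gb'+o(1).
\end{aligned}
$$
Thus $\{b\lambda_gb':g\in O_m\}$ is uniform. Letting $m$ vary and $b,b'$ run through a countable dense set gives a fibrewise dense union. This also yields the third condition in 3.1.

(iii)⇒(iv). Choose increasing uniform sets $T_m$ with fibrewise dense union. We may assume that the elements of $T_m$ have norm at most $m$ and degree in $O_m$. The sets
$$S_m=\{e_j\xi e_j:\xi\in T_m,\ j\le m\}$$
are increasing and have fibrewise dense union. Let $(a_i)$ and $(d_i)$ be dense in the unit balls of $A$ and $D$.

Fix $m$. By 1.6, there is $v\in U_0(D\otimes D)$ with
$$\|v^*(1\otimes d_j)v-d_j\otimes1\|\le\tfrac1m\quad(j\le m),\qquad\sup_{g\in O_m}\|(\gamma\otimes\gamma)_g(v)-v\|\le\tfrac1{m^2}.$$
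Let $\mathcal C$ be the C\*-algebra of bounded sequences in $\tilde B$ that asymptotically commute with $A$. Let $\mathcal J$ be the ideal of those that asymptotically annihilate $A$. The maps $\Phi_n=\varphi_n\otimes\mathrm{id}:D\otimes D\to B$ induce a unital $*$-homomorphism into $\mathcal C/\mathcal J$. Since $v\in U_0(D\otimes D)$, its image lifts to a sequence of unitaries $(z_n)\in\mathcal C$.

For $i,j\le m$ we have
$$z_n^*(a_i\otimes d_j)z_n=\Phi_n(v^*(1\otimes d_j)v)\,a_i+o(1).$$
As $\Phi_n(d_j\otimes1)a_i\in A$, it follows that
$$\limsup_n\operatorname{dist}(z_n^*(a_i\otimes d_j)z_n,A)\le\tfrac1m.\tag{3.1}$$

If $\xi\in\mathcal A_g$, then $\xi(1\otimes d)=(1\otimes\gamma_g(d))\xi$. Uniformity of $T_m$ therefore gives
$$\sup_{g}\ \sup_{\xi\in T_m\cap\mathcal A_g}\|\xi\Phi_n(y)-\Phi_n((\gamma\otimes\gamma)_g(y))\xi\|\to0$$
for elementary tensors $y$, and hence for all $y\in D\otimes D$. Taking $y=v$, we obtain $\limsup_n\sup_{\xi\in T_m}\|[\Phi_n(v),\xi]\|\le1/m$.

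For each $j$, both $z_ne_j-e_j\Phi_n(v)$ and $e_jz_n-\Phi_n(v)e_j$ tend to zero. Consequently
$$\limsup_n\ \sup_{\xi\in S_m}\|[z_n,\xi]\|\le\tfrac1m.\tag{3.2}$$
For each $m$, select one unitary satisfying (3.1) and (3.2) with bound $2/m$. The resulting sequence satisfies the hypotheses of 2.3. ∎

## 4. Groups with bounded fragmentation

The following is a local variant of Rosendal's property $(\mathrm{OB}_k)$ [Ro].

**Definition 4.1.** The group $G$ has *bounded fragmentation* if there is $k\in\mathbb N$ with the following property. For every identity neighbourhood $W$ there is an identity neighbourhood $U$ such that, for every identity neighbourhood $V$, there is a finite set $F\subset W$ with
$$U\subset(F\cup V)^k.$$

This implies the Dini property. Take the set $U$ belonging to $W=G$. Given a pointwise null sequence $(\ell_n)$ and $\varepsilon>0$, Remark 1.4 provides $V$ on which every $\ell_n$ is at most $\varepsilon$. Hence $\limsup_n\sup_U\ell_n\le k\varepsilon$.

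Factorizing $g$ factorizes $e\lambda_g$ only approximately, because of the 2-cocycle and because $e$ need not be invariant. We will not try to remove these errors. Instead we factorize repeatedly with summable errors, and obtain a uniform set near $\{e\lambda_g:g\in U\}$.

**Lemma 4.2.** *Suppose that $G$ has bounded fragmentation, and let $(\varphi_n)$ be a central embedding. For every contraction $e\in A$ and $\varepsilon>0$, there are an identity neighbourhood $U\subset O$ and contractions $\xi(g)\in\mathcal A_g$, for $g\in U$, such that $\|\xi(g)-e\lambda_g\|\le\varepsilon$ and $\{\xi(g):g\in U\}$ is uniform.*

*Proof.* Let $K\subset D$ be a compact set of contractions with dense span. For norm-bounded sets, it suffices to test uniformity on $K$. By 1.6(c), the closure $L$ of $\{\gamma_g(d):g\in O,\ d\in K\}$ is compact.

For $j\ge0$, put $\varepsilon_j=\varepsilon\,2^{-j-1}k^{-j}$. Choose identity neighbourhoods $N_j$ with $N_0=O$ and $N_{j+1}^2\subset N_j$. Then $N_jN_{j-1}\cdots N_1\subset O$ for all $j$. Choose contractions $e_j\in A$ with $e_0=e$ and $\|e_je_{j+1}^k-e_j\|<\varepsilon_j$.

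By continuity, there are identity neighbourhoods $W_j$ with $W_j^k\subset N_{j+1}$ and
$$\|e_j(e_{j+1}\lambda_{g_1})\cdots(e_{j+1}\lambda_{g_k})-e_j\lambda_{g_1\cdots g_k}\|\le\varepsilon_j\qquad(g_1,\dots,g_k\in W_j).\tag{4.1}$$
Let $U_j$ belong to $W_j$ as in 4.1. By shrinking $U_j$ and using 2.2, we may assume that $U_0\subset O$, that $U_{j+1}\subset W_j$, and that
$$\limsup_n\ \sup_{g\in U_j}\Delta_n(e_j\lambda_g,L)\le\varepsilon_j.\tag{4.2}$$
Finally, choose finite sets $F_j\subset W_j$ with $U_j\subset(F_j\cup U_{j+1})^k$. Put $U=U_0$.

For $g\in U$, we define $\xi_j(g)\in\mathcal A_g$ as a product of contractions, some of which are designated *active*. Start with the single active factor $\xi_0(g)=e_0\lambda_g$. At stage $j$, every active factor has the form $e_j\lambda_h$ with $h\in U_j$. Write $h=g_1\cdots g_k$ with $g_i\in F_j\cup U_{j+1}$, and replace this factor by
$$e_j\,(e_{j+1}\lambda_{g_1})\cdots(e_{j+1}\lambda_{g_k}).$$
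The new active factors are those $e_{j+1}\lambda_{g_i}$ with $g_i\in U_{j+1}$. Doing this for every active factor defines $\xi_{j+1}(g)$.

By induction, the product $\xi_j(g)$ has the following properties.

- It has at most $(k+1)^j$ factors, of which at most $k^j$ are active.
- Its inactive factors belong to a finite set that depends on $j$ but not on $g$.
- The product of the factors to the right of any given factor has degree in $W_{j-1}^k\cdots W_0^k\subset O$.

By the third property and (2.1), $\Delta_n(\xi_j(g),K)$ is at most the sum of $\Delta_n(\eta,L)$ over all factors $\eta$. The contribution of the inactive factors tends to zero uniformly in $g$. So (4.2) gives
$$\limsup_n\ \sup_{g\in U}\Delta_n(\xi_j(g),K)\le k^j\varepsilon_j=\varepsilon2^{-j-1}.$$

By (4.1), we also have $\|\xi_{j+1}(g)-\xi_j(g)\|\le\varepsilon2^{-j-1}$. Hence $\xi(g)=\lim_j\xi_j(g)$ exists and lies within $\varepsilon2^{-j}$ of $\xi_j(g)$. In particular, $\|\xi(g)-e\lambda_g\|\le\varepsilon$. For every $j$,
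$$\limsup_n\ \sup_{g\in U}\Delta_n(\xi(g),K)\le\varepsilon2^{-j-1}+2\varepsilon2^{-j}.$$
Letting $j\to\infty$ proves uniformity. ∎

**Theorem 4.3.** *If $G$ has bounded fragmentation, then every central embedding is σ-uniform. Hence the conditions of 3.2 are all equivalent to (M).*

*Proof.* Apply 4.2 with $\varepsilon=1/m$, for every $m$ and every $e$ in a sequential approximate unit. This gives countably many uniform sets $T_{e,m}$. Their degrees lie in $O$, so (2.1) and 1.6(c) show that each set $(a\lambda_h)T_{e,m}$ is uniform. Let $a$ and $h$ run through countable dense subsets of $A$ and $G$. We check that the union of these sets is fibrewise dense.

Given $b\lambda_g$ and $\delta>0$, choose $e$ with $\|b\alpha_g(e)-b\|<\delta$, and choose $m>\|b\|/\delta$. Let $U$ and $\xi$ belong to $T_{e,m}$. Pick $h$ in the countable dense set so close to $g$ that $h^{-1}g\in U$ and
$$\|(b\lambda_h)(e\lambda_{h^{-1}g})-b\lambda_g\|<\delta.$$
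If $\|a-b\|<\delta$, then $(a\lambda_h)\xi(h^{-1}g)$ lies in $\mathcal A_g$ and is within $3\delta$ of $b\lambda_g$. ∎

## 5. Necessity of the hypotheses

We first prove Theorem C. The obstruction comes from a product-type circle action; compare the examples in [Sz2] that are not equivariantly $\mathcal Z$-stable.

Let $\gamma$ be semi-strongly self-absorbing on $D\ne\mathbb C$. Let $B_0=D*_{\mathbb C}\mathbb C^2$ be the unital full free product, and let $p$ be a non-trivial projection of $\mathbb C^2$. Put
$$B=B_0^{\otimes\infty},\qquad\beta=(\gamma*\mathrm{id})^{\otimes\infty},\qquad\theta_t=\operatorname{Ad}(e^{it(1-p)})^{\otimes\infty}.$$
The actions $\beta$ and $\theta$ commute.

**Lemma 5.1.** *Let $C\subset B$ be a unital subalgebra. Suppose that there are unital $*$-homomorphisms $\psi_j:D\to C$ with $[\psi_j(d),b]\to0$ for all $d\in D$ and $b\in B$. Then for every $t_0>0$ there are $t\in[0,t_0]$ and a unitary $y\in C$ with $\|\theta_t(y)-y\|>1/2$.*

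*Proof.* Extend an irreducible representation of $D$ on $H$ to $B_0$ by sending $p$ to the projection onto a unit vector $\zeta$. Then $B$ acts irreducibly on $\bigotimes(H,\zeta)$. Let $\Omega=\zeta^{\otimes\infty}$, and let $\omega$ be its vector state.

The flow $\theta$ is implemented by $e^{itN}$, where $N$ is the sum of the copies of $1-p$. The spectrum of $N$ consists of non-negative integers, and its kernel is $\mathbb C\Omega$. For a unitary $y\in C$, put
$$f_y(z)=\langle z^Ny\Omega,y\Omega\rangle\qquad(|z|\le1).$$
This function lies in the unit ball of $H^\infty$ of the disc, and
$$f_y(0)=|\omega(y)|^2,\qquad f_y(e^{it})=\omega(y^*\theta_t(y)).$$
Let $\mathcal F$ be the weak\* closure of $\{f_y:y\in U(C)\}$ in $L^\infty(\mathbb T)$. We show that $0\in\mathcal F$.

Passing to a subsequence, assume that $\omega\circ\psi_j$ converges to a state $\omega'$. Since $D$ has no characters, some unitary $d\in D$ satisfies $|\omega'(d)|<1$. Put $y_j=\psi_j(d)$. Passing to a further subsequence, assume that $f_{y_j}\to f\in H^\infty$ weak\*. Then $\|f\|_\infty\le1$ and $|f(0)|<1$.

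For fixed $t$, the sequence $y_j^*\theta_t(y_j)$ is central in $B$. By irreducibility, its weak operator cluster points are scalars. So for every $y\in U(C)$,
$$f_{yy_j}(e^{it})=\omega\big(y^*\theta_t(y)\,y_j^*\theta_t(y_j)\big)+o(1)=f_y(e^{it})f_{y_j}(e^{it})+o(1).$$
Dominated convergence gives $f_yf\in\mathcal F$. Thus $f\mathcal F\subset\mathcal F$, and since $1\in\mathcal F$, every power of $f$ lies in $\mathcal F$. By the maximum principle, these powers tend to zero on the open disc, and hence weak\*. So $0\in\mathcal F$.

If the assertion failed, every $f_y$ would satisfy $\operatorname{Re}\int_0^{t_0}f_y(e^{it})\,dt\ge t_0/2$. This contradicts $0\in\mathcal F$. ∎

**Theorem 5.2.** *Let $\gamma:G\curvearrowright D\neq\mathbb C$ be semi-strongly self-absorbing.*

(i) *If $G$ lacks the Dini property, there is an action $\alpha$ on a separable unital C\*-algebra that satisfies (M) but is not cocycle conjugate to $\alpha\otimes\gamma$.*

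(ii) *If $G$ has the Dini property and $\gamma$ has relatively compact orbits, then for actions on separable unital C\*-algebras, (M) is equivalent to the conditions of 3.2.*

*Proof.* (i) Let $(\ell_n)$ be a pointwise null sequence of length functions that converges uniformly on no identity neighbourhood. By truncation, assume that $\ell_n\le1$.

*The system.* Let $R\subset\ell^\infty(G\times[0,1])$ be the unital C\*-algebra generated by the functions $(x,s)\mapsto s\,\ell_n(g^{-1}x)$, for $g\in G$ and $n\in\mathbb N$. Since
$$|\ell_n(g^{-1}x)-\ell_n(h^{-1}x)|\le\ell_n(g^{-1}h),$$
the algebra $R$ is separable, and left translation in $x$ is a continuous action $\sigma$ on it.

View $R\otimes B$ as an algebra of $B$-valued functions, and define unital embeddings $\Theta_n:B\to R\otimes B$ by
$$\Theta_n(b)(x,s)=\theta_{s\ell_n(x)}(b).$$
They satisfy
$$\|(\sigma\otimes\beta)_g\Theta_n(b)-\Theta_n\beta_g(b)\|\le\sup_{|t|\le\ell_n(g)}\|\theta_t(b)-b\|.\tag{5.1}$$
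Put
$$A=c_0(\mathbb N,R\otimes B)+\{(\Theta_n(b))_n:b\in B\}\subset\ell^\infty(\mathbb N,R\otimes B),$$
and let $\alpha$ be $\sigma\otimes\beta$ in every coordinate. By (5.1), $A$ is invariant and the quotient map $q:A\to B$ is equivariant. By (5.1) and 1.4, $\alpha$ is continuous.

*Condition (M).* Let $\iota_m:D\to B$ be the embedding into the $m$-th tensor factor. Define unital $*$-homomorphisms $\varphi_m:D\to A$ by
$$\varphi_m(d)_n=\begin{cases}1\otimes\iota_m(d),&n\le m,\\ \Theta_n(\iota_m(d)),&n>m.\end{cases}$$
All values of these functions lie in the $m$-th tensor factor of $B$, so $(\varphi_m)$ is asymptotically central. On a single tensor factor we have $\|\theta_t-\mathrm{id}\|\le2|t|$. Hence (5.1) gives
$$\|\alpha_g\varphi_m(d)-\varphi_m\gamma_g(d)\|\le2\|d\|\sup_{n>m}\ell_n(g)\to0.$$

*Failure of absorption.* Suppose that $\Psi:A\otimes D\to A$ induces a cocycle conjugacy, with cocycle $c$. Since $A$ is unital, $c$ is norm-continuous. Put $\psi(d)=\Psi(1\otimes d)$ and $\chi=q\psi$. On the identity neighbourhood $U=\{g\in O:\|c_g-1\|<1/8\}$ we have
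$$\|\alpha_g\psi\gamma_g^{-1}-\psi\|\le\tfrac14,\qquad\|\beta_g\chi\gamma_g^{-1}-\chi\|\le\tfrac14.\tag{5.2}$$
There is $t_0>0$ such that, for infinitely many $n$, some $g_n\in U$ satisfies $\ell_n(g_n)\ge t_0$. We restrict to these $n$.

Fix a unitary $d\in D$ and $t\in[0,t_0]$. By 1.6(c), the elements $d_n=\gamma_{g_n}^{-1}(d)$ lie in a compact set. Therefore $\psi(d_n)_n-\Theta_n\chi(d_n)\to0$, and likewise with $d$ in place of $d_n$. Evaluate the $n$-th coordinate of $\alpha_{g_n}\psi(d_n)-\psi(d)$ at the point $(1,t/\ell_n(g_n))$. The first inequality in (5.2) gives
$$\|\theta_t\beta_{g_n}\chi(d_n)-\chi(d)\|\le\tfrac14+o(1).$$
The second then gives $\|\theta_t\chi(d)-\chi(d)\|\le1/2$.

On the other hand, the maps $\psi\rho_j$ are asymptotically central in $A$, so the maps $\chi\rho_j$ are asymptotically central in $B$. This contradicts 5.1 for $C=\chi(D)\cong D$.

(ii) By 3.2, it suffices to show that every central embedding $(\varphi_n)$ is σ-uniform. There is a compact $\gamma$-invariant set $K\subset D$ with dense span. The functions
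$$\ell_n(g)=\sup_{d\in K}\|\alpha_g\varphi_n(d)-\varphi_n\gamma_g(d)\|$$
are length functions and converge pointwise to zero. So they converge uniformly on every translate of some identity neighbourhood $U$. Since
$$\Delta_n(a\lambda_g,K)\le\|a\|\ell_n(g)+\Delta_n(a,K),$$
each set $\{a\lambda_g:g\in hU\}$ is uniform. Countably many of these have fibrewise dense union. ∎

We now drop all assumptions on $\gamma$. For an action $\delta$ and a $\delta$-cocycle $c$, write $\delta^c=\operatorname{Ad}(c)\circ\delta$.

**Theorem 5.3.** *Let $G$ be second-countable and locally compact, and let $\gamma$ be an action on a separable unital C\*-algebra $D$. Suppose that every action $\alpha$ on a separable unital C\*-algebra satisfying (M) is cocycle conjugate to $\alpha\otimes\gamma$. Then $\gamma^{\otimes\infty}\otimes\mathrm{id}_{\mathcal U}$ is strongly self-absorbing for every UHF algebra $\mathcal U$ of infinite type.*

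*Proof.* In this proof, put $(B,\beta)=(D,\gamma)^{\otimes\infty}$. A quotient $Q$ of $B$ by a maximal invariant ideal satisfies (M). It is therefore cocycle conjugate to $Q\otimes D^{\otimes n}$ for every $n$. So each $D^{\otimes n}$, and hence $B$, has no non-trivial invariant ideals.

Choose $k\ge2$ such that $M_k$ embeds unitally in $\mathcal U$. Put $(E,\delta)=(M_k\otimes B,\mathrm{id}\otimes\beta)$ and $P=D^{\otimes k}$.

*A test system.* Consider all pairs $(\mu,c)$, where $c$ is a $\delta$-cocycle and $\mu:(B,\beta)\to(E,\delta^c)$ is a unital equivariant $*$-homomorphism. Each such $\mu$ is injective. With pointwise convergence in $\mu$ and uniform convergence on compact sets in $c$, the pairs form a separable metrizable space. Choose a sequence $(\mu_n,c_n)$ having every pair as a subsequential limit. Put
$$A=c_0(\mathbb N,E)+\{(\mu_n(b))_n:b\in B\},\qquad\alpha=(\delta^{c_n})_n.$$
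This is a split extension with quotient $(B,\beta)$.

Let $\iota_m:D\to B$ be the factor embeddings. Define $\varphi_m(d)_n$ to be $1\otimes\iota_{j(m)}(d)$ for $n\le m$, and $\mu_n\iota_m(d)$ for $n>m$. If $j(m)$ grows sufficiently fast, then $1\otimes\iota_{j(m)}(d)$ asymptotically commutes with $\mu_n(b)$ and $c_n(g)$, uniformly for $n\le m$ and for $g$ in compact sets. Thus $\alpha$ satisfies (M).

Applying the hypothesis $k$ times gives an $\alpha$-cocycle $w$ and an equivariant isomorphism
$$\Phi:(A\otimes P,\alpha\otimes\gamma^{\otimes k})\to(A,\alpha^w).$$
On both sides, the minimal non-zero invariant central projections are the units of the coordinates. So $\Phi$ permutes the coordinates. For a permutation $\pi$ of $\mathbb N$, it induces equivariant isomorphisms
$$\Phi_n:(E\otimes P,\delta^{c_{\pi(n)}}\otimes\gamma^{\otimes k})\to(E,\delta^{w_nc_n}),\qquad\Phi_\infty:(B\otimes P,\beta\otimes\gamma^{\otimes k})\to(B,\beta^{w_\infty}).$$
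Here $w_n$ is the $n$-th coordinate of $w$, and $w_\infty$ is its image in $B$. By the definition of $A$,
$$\Phi_n(1\otimes y)-\mu_n\Phi_\infty(1\otimes y)\to0,\qquad w_n(g)-\mu_n(w_\infty(g))\to0\tag{5.3}$$
for all $y\in P$, and uniformly for $g$ in compact sets.

*Implementing the cyclic shift.* Let $\tau$ be the cyclic shift of the factors of $P$. The automorphism $\sigma=\Phi_\infty(\mathrm{id}\otimes\tau)\Phi_\infty^{-1}$ commutes with $\beta^{w_\infty}$. Therefore
$$\mu=\operatorname{diag}(\mathrm{id},\sigma,\dots,\sigma^{k-1}),\qquad c=\mu(w_\infty)^*(1\otimes w_\infty)$$
form one of our pairs. Pass to a subsequence along which $(\mu_n,c_n)\to(\mu,c)$. By (5.3),
$$w_nc_n\to1\otimes w_\infty,\qquad\Phi_n(1\otimes y)\to\mu\Phi_\infty(1\otimes y).\tag{5.4}$$

A cyclic permutation matrix $s\in M_k\subset E$ satisfies $\operatorname{Ad}(s)\mu=\mu\sigma$, and it is fixed by $\delta'=\mathrm{id}\otimes\beta^{w_\infty}$. Put $\kappa_n(x)=\Phi_n(x\otimes1)$ and
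$$v_n=(\kappa_n\otimes\mathrm{id}_P)(\Phi_n^{-1}(s))\in E\otimes P.$$
The second limit in (5.4) gives $v_n(1\otimes y)v_n^*\to1\otimes\tau(y)$. The map $(\kappa_n\otimes\mathrm{id})\Phi_n^{-1}$ intertwines $\delta^{w_nc_n}$ with $\delta^{w_nc_n}\otimes\gamma^{\otimes k}$. So the first limit shows that $(v_n)$ is asymptotically invariant under $\delta'\otimes\gamma^{\otimes k}$, uniformly on compact sets.

Moreover, $\Phi_\infty$ shows that $\beta^{w_\infty}$ is conjugate to $\beta$. Thus $\tau$ is approximately implemented on $P$ by asymptotically invariant unitaries of $M_k\otimes B\otimes P$, for the original product action.

*The half-flip.* Consider $(B\otimes\mathcal U)\otimes(B\otimes\mathcal U)$. We can now approximately move any factor $D$ on the left to its counterpart on the right, using otherwise unused factors $D$ and $M_k$. We can do this for finitely many factors at once by choosing disjoint auxiliary factors. A matrix subalgebra of $\mathcal U$ commuting with the auxiliary factors is moved by an invariant flip unitary.

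So $\beta\otimes\mathrm{id}_{\mathcal U}$ has approximately $G$-inner half-flip. The infinite tensor power of such an action is strongly self-absorbing [Sz1, 3.3(ii)], and $\beta\otimes\mathrm{id}_{\mathcal U}$ is conjugate to its infinite tensor power. ∎

## 6. Examples

**Example 6.1.** Every locally Roelcke precompact group has bounded fragmentation, with $k=3$.

By definition, such a group has an identity neighbourhood $U_0$ with the following property: for each identity neighbourhood $V$, some finite set $F$ satisfies $U_0\subset VFV$. Given $W$, choose a symmetric neighbourhood $U\subset U_0$ with $U^3\subset W$. We may assume that $V\subset U$ is symmetric. Only the elements of $F\cap VUV\subset W$ are then needed to cover $U$.

This class contains all locally compact Polish groups, $S_\infty$, the unitary group of $\ell^2$, the isometry group of the Urysohn space, and the automorphism group of the regular tree of countably infinite degree [Z].

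**Example 6.2.** If $M$ is a closed smooth $r$-manifold, then $\operatorname{Homeo}(M)$ has bounded fragmentation, with $k=3(r+1)$. The argument follows Mann [M, Section 3].

Take a fine triangulation. Let $E_i$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $i$-simplices. The sets $E_0,\dots,E_r$ cover $M$, and each is a finite disjoint union of small open balls. Given $W$, we may assume that every homeomorphism compactly supported in some $E_i$ lies in $W$.

Choose an open cover by sets $E_i'$ with $\overline{E_i'}\subset E_i$. By Edwards–Kirby fragmentation [M, Section 2], every element of some identity neighbourhood $U$ factors as $g_0\cdots g_r$, with $g_i$ supported in $E_i'$. Given $V$, choose $f_i$ compactly supported in $E_i$ that shrinks the part of $E_i'$ in each ball sufficiently. Then $f_ig_if_i^{-1}\in V$ for all such $g_i$. So $F=\{f_0^{\pm1},\dots,f_r^{\pm1}\}$ works.

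**Proposition 6.3.** *Suppose that $G$ has a compatible bi-invariant metric, for example that $G$ is abelian. Let $\gamma$ be semi-strongly self-absorbing on $D\ne\mathbb C$. Then (M) characterizes absorption of $\gamma$ if and only if $G$ is locally compact.*

*Proof.* By 4.3 and 5.2(i), it suffices to show that the Dini property implies local compactness. Let $d$ be a compatible bi-invariant metric; it is complete because $G$ is Polish. Choose increasing finite symmetric sets $F_n$ with dense union, and put
$$\ell_n(g)=\inf\{d(g,f)+r/n:\ r\ge0,\ f\in F_n^r\}.$$
By bi-invariance these are length functions, and they converge pointwise to zero. If $\ell_n<\varepsilon$ on $U$, then $U$ lies within $\varepsilon$ of the finite set $\bigcup_{r\le n\varepsilon}F_n^r$. So a neighbourhood on which $\ell_n\to0$ uniformly is totally bounded, and has compact closure. ∎

In particular, σ-uniformity cannot be omitted from 3.2 for $\mathbb Z^{\mathbb N}$, or for any infinite-dimensional separable Banach space.

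**Example 6.4.** Unitality is needed in 5.2(ii). Let $N=\mathbb Z^{\mathbb Z}$ and $G=N\rtimes\mathbb Z$, where the generator $f$ acts by the shift. Every identity neighbourhood $V$ satisfies $N\subset Vf^jVf^{-j}$ for some $j$. By 1.4, $G$ has the Dini property.

The group $N$ lacks it, by the proof of 6.3. Let $\alpha:N\curvearrowright A$ be given by 5.2(i) for a trivial action $\gamma$, with central embedding $(\varphi_n)$. Induce $\alpha$ to an action of $G$ on $c_0(\mathbb Z,A)$. Placing $\varphi_n$ in the coordinates $|j|\le n$ verifies (M). However, a σ-uniform central embedding would restrict to one for $\alpha$ on the zeroth coordinate. By 3.2, the induced action does not absorb $\gamma$.

Our results leave two points undecided.

**Question 6.5.** For which Polish groups does (M) characterize absorption for all cocycle actions on separable C\*-algebras? Bounded fragmentation is sufficient. The Dini property is necessary, but by 6.4 it is not sufficient.

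**Question 6.6.** Can the UHF algebra be omitted from the conclusion of 5.3?

## References

- [BS] S. Barlak, G. Szabó, *Sequentially split ∗-homomorphisms between C\*-algebras*, arXiv:1510.04555.
- [CE] M.-D. Choi, E. Effros, *The completely positive lifting problem for C\*-algebras*, Ann. of Math. 104 (1976).
- [FG] M. Forough, E. Gardella, *Equivariant bundles and absorption*, J. Noncommut. Geom. 19 (2025), 1219–1248.
- [GHT] E. Guentner, N. Higson, J. Trout, *Equivariant E-theory for C\*-algebras*, Mem. Amer. Math. Soc. 148 (2000).
- [K] E. Kirchberg, *Central sequences in C\*-algebras and strongly purely infinite algebras*, Abel Symp. 1 (2006).
- [M] K. Mann, *Automatic continuity for homeomorphism groups and applications*, Geom. Topol. 20 (2016); arXiv:1501.02688.
- [McD] D. McDuff, *Central sequences and the hyperfinite factor*, Proc. London Math. Soc. 21 (1970).
- [Rø] M. Rørdam, *Classification of nuclear, simple C\*-algebras*, Encyclopaedia Math. Sci. 126, Springer, 2002.
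- [Ro] C. Rosendal, *Global and local boundedness of Polish groups*, arXiv:1203.6047.
- [Sz1] G. Szabó, *Strongly self-absorbing C\*-dynamical systems*, Trans. Amer. Math. Soc. 370 (2018), 99–130; corrected version, arXiv:1509.08380.
- [Sz2] G. Szabó, *Strongly self-absorbing C\*-dynamical systems, II*, arXiv:1602.00266.
- [Sz3] G. Szabó, *Strongly self-absorbing C\*-dynamical systems, III*, arXiv:1612.02078.
- [Sz4] G. Szabó, *On a categorical framework for classifying C\*-dynamics up to cocycle conjugacy*, arXiv:1907.02388.
- [SW] G. Szabó, L. Wouters, *Dynamical McDuff-type properties for group actions on von Neumann algebras*, arXiv:2301.11748.
- [TW] A. Toms, W. Winter, *Strongly self-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 359 (2007).
- [W] W. Winter, *Strongly self-absorbing C\*-algebras are 𝒵-stable*, J. Noncommut. Geom. 5 (2011).
- [Z] J. Zielinski, *Locally Roelcke precompact Polish groups*, arXiv:1806.03752.
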